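\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Tiling the Integers without Powers of the Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coven, Geller, Silberger, and Thurston realized every shift of finite type by tilings of the integers, at the cost of passing to a power of the shift. We show that no power is needed for an irreducible shift of finite type with at most $c2^p$ points of least period $p$ for each $p$, where $c>0$ is an absolute constant. This bound is sharp apart from the value of $c$. We also find the asymptotically optimal power for general shifts of finite type, and the entropies of mixing tiling systems.
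\end{abstract}

\maketitle

\section{Introduction}

Our reference for symbolic dynamics is Lind and Marcus \cite{LM}. Logarithms are to base $2$, intervals are intervals of integers, and $q_p(X)$ is the number of points of least period $p$ in $X$.

Fix finitely many distinct finite subsets of $\Z$, each with minimum $0$. These are the \emph{prototiles}, their translates are \emph{tiles}, and a partition of $\Z$ into tiles is a \emph{tiling}. Give each prototile its own color. Every tiling then colors the integers, and the resulting sequences of colors form a subshift, the \emph{tiling system} of the prototiles.

Coven, Geller, Silberger, and Thurston \cite{CGST} proved that tiling systems are sofic. For each shift of finite type $\Sigma$ they constructed an integer $m$ and a tiling system made of $m$ disjoint closed sets, cyclically permuted by the shift $\sigma$, on each of which $\sigma^m$ is conjugate to $\sigma^m:\Sigma\to\Sigma$. Equivalently, the product $\Sigma\times\Z/m$ of $\Sigma$ with a cycle of length $m$ is conjugate to a tiling system. For the edge shift $\Sigma_A$ of a $V\times V$ matrix, their $m$ is at least $13V^{13}$. In particular their tiling systems are never mixing. The later simulations by translational tilings in \cite{GT,MSS} also pass to a subgroup of finite index.

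We find, up to a constant factor, the weakest bound on periodic points that guarantees $m=1$.

\begin{main}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item Every irreducible shift of finite type $\Sigma$ with $q_p(\Sigma)\le c2^p$ for all $p$ is topologically conjugate to a tiling system.
\item For every sufficiently large $p$ there is a mixing shift of finite type $\Sigma$, conjugate to no tiling system, with $q_p(\Sigma)\le 2^{p-1}+p$ and $q_j(\Sigma)\le c2^j$ for all $j\ne p$.
\end{enumerate}
\end{main}

The hypothesis in (1) forces the entropy below $\log 2$. At the cost of a factor $\sqrt p$, we can allow any entropy, drop irreducibility, and test only short periods. Matrices $A$ below have nonnegative integer entries.

\begin{thmA}
For each $D\ge2$ there is $c_D>0$ such that the following holds. If $A$ is $V\times V$ with row sums at most $D$, and $q_p(\Sigma_A)\le c_D2^p/\sqrt p$ for all $p\le 3\log V+1/c_D$, then $\Sigma_A$ is conjugate to a tiling system.
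\end{thmA}

With no hypothesis on periodic points, the optimal power for fixed $D$ is $(1+o(1))\log V$.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item For $D\ge2$ and $\varepsilon>0$ there is $m_0$ such that, if $A$ is $V\times V$ with row sums at most $D$, then $\Sigma_A\times\Z/m$ is conjugate to a tiling system for every $m\ge\max\{m_0,(1+\varepsilon)\log V\}$.
\item For each $V\ge8$ there is a primitive $V\times V$ matrix with row sums $2$ for which this conclusion fails for every $m<1+\log V$.
\end{enumerate}
\end{thmB}

\begin{cor}
The entropies of mixing tiling systems are exactly the logarithms of Perron numbers. Each is attained by a mixing tiling system of finite type.
\end{cor}

We borrow the barbells, the racks, and the factorial expansion of multiplicities from \cite{CGST}. Encoding matching rules by bumps and dents goes back to Golomb \cite{G}. The changes of presentation in Section 4 are of the kind used with polynomial matrices \cite{BW}, and our removal of loops is a version of Lazard elimination \cite[Chapter 5]{Lo}. We also use theorems of Krieger and Nasu, which are stated where they are needed.

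\begin{remark}
These results do not characterize the shifts of finite type that are conjugate to tiling systems. Our constant $c$ is very small, and we do not know whether irreducibility can be dropped from the Main Theorem.
\end{remark}

\section{Periodic tilings can be spliced}

We begin with two examples.

\smallskip\noindent
(1) Color $\{0\}$, $\{0,1\}$, $\{0,7\}$ by $a$, $b$, $d$. The tiling system contains $(bba)^\infty$ and $(dda)^\infty$. Since $7\equiv1\pmod 6$, the two tilings can be spliced to give $(bbadda)^\infty$.

\smallskip\noindent
(2) The prototile $\{0,1\}$ alone gives a coloring of period $1$ whose tilings have period $2$.

\smallskip
If there are many tilings of period $p$, two of them can be spliced as in (1). To pass from tilings to colorings we must control the behavior in (2). We use Nasu's theorem that a factor map between irreducible shifts of finite type which is both left and right closing is constant-to-one (\cite{N1}; see also \cite[Theorem 4.1]{J}).

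\begin{prop}
Suppose that the tiling system $T$ is an irreducible shift of finite type of period $m$, and let $p$ be a multiple of $m$. If $\sigma^p$ has more than $m2^{p-1}$ fixed points in $T$, then some point of $T$ is fixed by $\sigma^{2p}$ but not by $\sigma^p$.
\end{prop}

\begin{proof}
Let $\PP$ be the set of prototiles. Record a tiling as $y\in\{0,1\}^{\Z\times\PP}$, where $y(t,P)=1$ when $t+P$ is one of its tiles. The tilings form a shift of finite type, and coloring is a factor map $\pi$ onto $T$.

If $\pi y=\pi y'$, then $d=y'-y$ satisfies $\sum_{a\in P}d(t-a,P)=0$ for all $t$ and $P$. These recurrences run in both directions and $d$ takes only three values. By the pigeonhole principle, as in \cite{Ne}, $\sigma^Nd=d$ for some $N$ depending only on $\PP$. We take $N$ divisible by $m$. In particular $\pi$ is left and right closing. Some irreducible component $Y$ of the space of tilings maps onto $T$: take the one containing the $\omega$-limit set of a preimage of a point with dense forward orbit. By Nasu's theorem all fibers of $\pi|_Y$ have the same finite size.

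Let $T_0$ be a cyclic class of $T$. Choose $y^*\in Y$ such that $\pi y^*$ has dense $\sigma^N$-orbit in $T_0$, and write the fiber through $y^*$ as $y^*+\mathcal D$. Let $Y_0$ be the closure of the $\sigma^N$-orbit of $y^*$, so that $\pi Y_0=T_0$. For $y\in Y_0$, the set $y+\mathcal D$ lies in the fiber through $y$ by continuity, and is the whole fiber by counting.

Let $\Omega$ be the union of the supports of the members of $\mathcal D$. For every $x\in T_0$, it is the set of coordinates at which the members of the fiber over $x$ do not all agree. Hence $\Omega$ is invariant under translation by $m$. All $y\in Y_0$ agree on $\Omega$, since $y$ must be $0$ where some $d\in\mathcal D$ is $1$, and $1$ where some $d$ is $-1$. Let $\Phi$ be their common family of tiles indexed by $\Omega$, and let $E$ be the set of integers not covered by $\Phi$.

For each $x\in T_0$ fixed by $\sigma^p$, choose $y_x\in Y_0$ over $x$. Then $\sigma^py_x$ is in the same fiber, so it agrees with $y_x$ off $\Omega$. Thus the tiles of $y_x$ outside $\Phi$ form a $p$-periodic tiling of $E$. Let $F_x$ consist of those with minimum in $[0,p)$, and let $S_x$ be the set covered by $F_x+2p\Z$. Then $E$ is the disjoint union of $S_x$ and $S_x+p$. There are at most $2^{p-1}$ possibilities for the unordered pair $\{S_x,S_x+p\}$, so two distinct points $x,x'$ give the same pair. Replacing $F_{x'}$ by $F_{x'}+p$ if necessary, we have $S_x=S_{x'}=S$. Therefore
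\[
\Phi\cup(F_x+2p\Z)\cup(F_{x'}+p+2p\Z)
\]
is a tiling. Its coloring $z$ agrees with $x$ on $S$, with $x'$ on $S+p$, and with both off $E$. So $\sigma^{2p}z=z$. But $x_i\ne x'_i$ for some $i\in S$, and then $z_i\ne z_{i+p}$.
\end{proof}

\section{Racks with keys form chains}

From now on a \emph{graph} is a finite directed graph whose arcs have positive integer lengths. We identify it with the matrix $B$ over $\Z_+[t]$ in which the coefficient of $t^\ell$ in $B_{uv}$ counts the arcs of length $\ell$ from $u$ to $v$. Subdividing each arc into arcs of length $1$ gives an edge shift $\Sigma(B)$.

Fix an integer $n\ge2$. Choose an integer $b\ge8n$ so large that
\[
2^{12-b}+2\sum_{p\ge b}p^4(3/4)^{p-15}\le\tfrac12 .
\]
Put
\[
g(k)=\lceil\log k\rceil+b,\qquad k(p)=p-g(p)-2,
\]
and choose $p_0$ so that $k(p)\ge\max\{b,p/2\}$ for $p\ge p_0$.

A \emph{key} of length $k\ge b$ is a word
\[
\kappa=\kappa(0)\cdots\kappa(k-1)=RL{*}{*}L{*}{*}\;\tau\;\omega\;RL,
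\qquad \tau\in\{RL,LR\},\quad\omega\in\{L,R\}^{k-11},
\]
with the following properties.
\begin{itemize}
\item[(K1)] Any $g(k)$ consecutive letters include both $L$ and $R$.
\item[(K2)] If $b\le p\le k/2$, then $\kappa(j)=\kappa(j+p)=L$ for at least five $j\in[0,p)$, and $\kappa(j)=\kappa(j-p)=R$ for at least five $j\in[k-p,k)$.
\end{itemize}
Write $L(\kappa)$ and $R(\kappa)$ for the sets of places of the two letters. Where two tiles interlock, these will be covered by the left and the right tile respectively.

Fix $\tau$ and choose $\omega$ uniformly at random. Then (K1) fails with probability at most $2k2^{11-g(k)}\le2^{12-b}$. For a given $p$, each half of (K2) involves $p$ disjoint pairs of places, at least $p-11$ of them inside $\omega$, so it fails with probability at most $p^4(3/4)^{p-15}$. Thus at least half the choices of $\omega$ give keys.

Call the keys with $\tau=RL$ \emph{free}. Among the keys of length $k$ with $\tau=LR$, select a largest class having the same number of $L$'s, and call its members \emph{rigid}. By Chebyshev's inequality, the number of $L$'s is within $\sqrt k$ of its mean with probability at least $3/4$. So for each $k\ge b$ there are
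\begin{equation}\label{supply}
\text{at least $2^{k-12}$ free keys and at least $2^{k-15}/\sqrt k$ rigid keys.}
\end{equation}
We use only these keys. If distinct keys of equal length satisfy $L(\kappa)\subseteq L(\kappa')$, then both are free.

Let $B$ be a graph and $M$ an integer. Suppose that the vertices $v$ have been given distinct keys $\kappa_v$, of lengths $k_v\le M$. Call a vertex free if its key is. Call an arc \emph{short} if its length is less than $M$, and \emph{long} otherwise. We say that $B$ is \emph{keyed} if the following hold.
\begin{itemize}
\item[(G1)] Every short arc is a loop, and each vertex has at most one. If $v$ has a short loop of length $p$, then $p\ge p_0$ and $k_v=k(p)$.
\item[(G2)] If there are exactly $\mu\ge1$ long arcs of length $\ell$ from $u$ to $v$, then
\[
\ell-k_u\ge 2g(M)+9n+16n\,\frac{\log\mu}{\log n!}.
\]
\item[(G3)] No arc joins two distinct free vertices.
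\end{itemize}

We associate prototiles with a keyed graph. The \emph{barbells} are the sets $\{0,1,d,d+1\}$ with $d$ odd and $3\le d<8n$. A \emph{socket} of size $s\le n$ is a translate of the union of the pairs $\{i,i+1\}$ for
\[
i\in\{0,4,\dots,4s-4\}\cup\{4s+1,4s+5,\dots,8s-3\}.
\]
Barbells fill it in exactly $s!$ ways, one for each matching of the first $s$ pairs with the last $s$.

A \emph{rack} of length $\ell$ from $u$ to $v$ has the form
\[
R(\kappa_u)\ \cup\ \bigl([k_u,\ell)\setminus\text{sockets}\bigr)\ \cup\ \bigl(\ell+L(\kappa_v)\bigr).
\]
For each short loop take one \emph{short rack}, with no sockets. For $u,v,\ell,\mu$ as in (G2), write
\[
\mu=\sum_{j\ge0}\sum_{s=1}^{n-1}\mu_{j,s}\,(n!)^j s!,\qquad 0\le\mu_{j,s}\le s.
\]
For each $j,s$ and each $0\le i<\mu_{j,s}$ take one \emph{long rack}, with $j$ sockets of size $n$ followed by one of size $s$. The sockets start at the places $k_u+g(M)+i+16nr$, $0\le r\le j$. By (G2) they lie in $[k_u+g(M),\ell-g(M))$, and no barbell reaches from one to another. So we may identify the arcs of $B$ with racks whose sockets have been filled by barbells.

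The intervals $[0,k_u)$ and $[\ell,\ell+k_v)$ are the left and right \emph{ends} of the rack, and $[k_u,\ell)$ is its \emph{body}. The \emph{collar} of an end of length $k$ consists of the $g(k)$ places of the body nearest that end. All of them belong to the rack. We use the same words for translates.

\begin{lemma}\label{conflict}
Let $\kappa$ be a key of length $k\le M$. A rack with minimum $0$ whose left end is shorter than $k$ meets $L(\kappa)$. A rack with maximum $k-1$ whose right end is shorter than $k$ meets $R(\kappa)$.
\end{lemma}

\begin{proof}
Let the left end have length $k'<k$. If the rack is long, or if $k'\ge k/4$, then it contains $[k',k'+g(k))$. (The body of a short rack has length at least $g(k')+2$.) Either this interval contains $k-1\in L(\kappa)$, or (K1) applies to it.

Otherwise the rack is short, of length $p$ with $b\le p\le2k'<k/2$. It contains $j$ or $j+p$ for all but four $j\in[0,p)$, so (K2) applies. The second statement is proved by reflection: a short rack with maximum $k-1$ contains $j$ or $j-p$ for all but four $j\in[k-p,k)$.
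\end{proof}

It follows that a rack, as a set, determines the lengths of its ends, and hence its keys, its length, and its sockets. So our prototiles are distinct.

Suppose that the right end of a rack going to $v$ coincides with the left end of a rack coming from $w$. We call this interval a \emph{junction}. The racks are disjoint exactly when $L(\kappa_v)\subseteq L(\kappa_w)$, and then the uncovered part of the junction is a translate of
\[
\{2,3,5,6\}\cup\bigl(L(\kappa_w)\setminus L(\kappa_v)\bigr).
\]
If $k_v=k_w$ and $L(\kappa_v)\subseteq L(\kappa_w)$, let $U_{vw}$ be the number of ways to tile this set. Otherwise put $U_{vw}=0$. The \emph{junction matrix} $U$ has these properties.
\begin{itemize}
\item $U_{vv}=1$, and $U$ is triangular when the vertices are ordered by $|L(\kappa_v)|$.
\item If $v\ne w$ and $U_{vw}\ne0$, then $v$ and $w$ are free.
\item The tilings counted by $U_{vw}$ use only barbells and short racks of length less than $k_v$.
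\end{itemize}

\begin{thmC}
The tiling system of a keyed graph $B$ is topologically conjugate to $\Sigma(BU)$.
\end{thmC}

\begin{proof}
We first describe the tilings. Fix one, and call a rack in it \emph{outer} if it is not contained in an end of another of its racks. A tile \emph{crosses} an interval if it misses the interval but has points on both sides. Gaps in barbells and in bodies are shorter than $b$, and by (K1) gaps in an end of length $k'$ are shorter than $g(k')$. So the collar of an end of length $k$ can be crossed only if it lies in an end of length greater than $k$.

\smallskip
\emph{Claim. If $I$ is an end of an outer rack $P$, then no tile crosses its collar, and $I$ is a junction between $P$ and another outer rack.}

\smallskip
We use downward induction on the length $k$ of $I$. We first show that
\begin{itemize}
\item[$(*)$] no point of $P$ in $I$ or in its collar lies in an end longer than $k$.
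\end{itemize}
Otherwise let $I'$ be a longest end containing such a point. By maximality it is an end of an outer rack. By induction it is a junction, with an uncrossed collar on each side. The rack $P$ is neither of the two racks forming this junction, because $I'\ne I$ and the other end of $P$ misses $I$ and its collar. Since $P$ meets $I'$, it is confined to $I'$. This is impossible for an outer rack, which proves $(*)$.

By $(*)$ the collar of $I$ is not crossed. Suppose that $I=[0,k)$ is a right end. Then $-1,1\in P$ and $0\notin P$. The tile $P'$ covering $0$ therefore cannot be a barbell. It does not cross the collar, so its minimum is $0$. Its left end has length at least $k$ by Lemma~\ref{conflict}, and at most $k$ by $(*)$, since that end contains $1$. By $(*)$ again, $P'$ is outer. If $I$ is a left end, argue in the same way with the hole at $k-1$. The claim follows.

\smallskip
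Barbells alone cannot tile $\Z$, since their gaps have odd length and cannot be filled by adjacent pairs. So the tiling contains a rack, and a rack with an end of greatest length is outer. By the claim, it belongs to a bi-infinite \emph{chain} of outer racks, linked at junctions, none of whose collars is crossed. Every other tile is confined to one junction or to the sockets of one body. No rack fits in sockets, so the chain consists of all the outer racks.

Conversely, any chain together with fillings of its sockets and junctions is a tiling. Hence tilings correspond bijectively to points of $\Sigma(BU)$, and coloring gives a sliding block code from $\Sigma(BU)$ onto the tiling system. It remains to show that tilings $y,y'$ with the same coloring are equal.

Let $k$ be the greatest length of an end among the prototiles whose colors occur. No tile of $y$ or $y'$ crosses an interval of length $g(k)$. It suffices to find a rack common to $y$ and $y'$ with an end of length $k$. Indeed, working to the right from its collar, the first uncovered place must be the minimum of a tile, and its color says which tile. The same argument works to the left.

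Suppose that some junction of length $k$ in the chain of $y$ has racks $P$ on the left and $P'$ on the right of different colors. The tile of $y'$ covering $\min P'$ is a translate of $P'$. It neither meets nor crosses the adjacent collar of $P$, so it is $P'$, and we are done.

Otherwise, start at a junction of length $k$ in the chain. Its two racks are translates of one prototile, so both ends of that prototile have length $k$. Continuing in both directions, we see that the whole chain has one color. By (G3) the two keys of this prototile are equal. So all other tiles of $y$ are barbells, and $y'$ has the same form. The junctions can now be read from the coloring: place $4$ of a junction is the only kind of place that has the color of the rack while both its neighbors have barbell colors. Thus the two chains coincide.
\end{proof}

\section{The main theorem}

We need a way to lengthen arcs. Let $C$ be a set of arcs of a graph $H$, and let $J\ge1$. To \emph{detach $C$ at depth $J$}, add a copy of each vertex incident with $C$, and replace the arcs of $H$ by the following ones. Here $f$ is an arc outside $C$, and $\gamma$ is a path of $|\gamma|$ arcs of $C$. Each new arc spells a path of $H$ and has the length of that path.
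\begin{itemize}
\item[(i)] Each path $\gamma f$ with $0\le|\gamma|<2J$, with its original endpoints.
\item[(ii)] Each $\gamma$ with $|\gamma|=J$, from its initial vertex to the copy of its terminal vertex.
\item[(iii)] Each arc of $C$, between the copies of its endpoints.
\item[(iv)] Each path $\gamma f$ with $|\gamma|=J$, from the copy of its initial vertex to its terminal vertex.
\end{itemize}

\begin{lemma}\label{detach}
The resulting graph $H'$ has $\Sigma(H')$ conjugate to $\Sigma(H)$. Distinct finite paths of $H'$ with the same endpoints spell distinct paths of $H$.
\end{lemma}

\begin{proof}
Cut a path of $H$ after each arc outside $C$. Any spelling of it is at an original vertex at each cut. A piece $\gamma f$ starting at an original vertex has exactly one spelling. This is (i) if $|\gamma|<2J$, and otherwise it is (ii), then $|\gamma|-2J$ arcs (iii), then (iv).

A first piece that starts at a copy or is infinite can be spelled only by arcs (iii) followed by (iv). A nonempty final run in $C$ that starts at an original vertex can be spelled only by (ii) followed by arcs (iii). A path wholly in $C$ that starts at a copy or is bi-infinite can be spelled only by arcs (iii). This gives uniqueness in all cases, and existence for bi-infinite paths. So spelling is a bijective block code.
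\end{proof}

If $C=\{e\}$, where $e$ is not a loop, and $J=1$, then the copies lie on no bi-infinite path and we discard them. The effect is to delete $e$ and add an arc $ef$ for each arc $f$ that can follow $e$. We call this \emph{absorbing} $e$.

We shall use two results from \cite[Sections 10.1--10.2]{LM}.
\begin{itemize}
\item \emph{Krieger's embedding theorem} \cite{K}. If $X$ is a subshift, $Y$ is a mixing shift of finite type, $h(X)<h(Y)$, and $q_p(X)\le q_p(Y)$ for all $p$, then $X$ embeds in $Y$.
\item \emph{Nasu's masking lemma} \cite{N2}. If the edge shift of a directed graph $G$ embeds in a shift of finite type $Y$, then $Y$ is conjugate to the edge shift of a directed graph containing $G$ as a subgraph.
\end{itemize}

The plan is to give each short periodic orbit its own rack. There are too few rigid keys for this, and free keys create unintended connections between the orbits, counted by $U$. We find those connections inside $\Sigma$ and build the rest of the graph around them.

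\begin{main}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item Every irreducible shift of finite type $\Sigma$ with $q_p(\Sigma)\le c2^p$ for all $p$ is topologically conjugate to a tiling system.
\item For every sufficiently large $p$ there is a mixing shift of finite type $\Sigma$, conjugate to no tiling system, with $q_p(\Sigma)\le 2^{p-1}+p$ and $q_j(\Sigma)\le c2^j$ for all $j\ne p$.
\end{enumerate}
\end{main}

\begin{proof}
Put $D=3$ and choose $n$ so that
\begin{equation}\label{n}
64\,n\log D\le\log n!.
\end{equation}
Take $b,p_0$ from Section 3, and put $c=2^{-b-p_0-20}$. Then $c2^p<1$ for $p<p_0$. For $p\ge p_0$ we have $c2^p/p\le2^{k(p)-17}$, and $k(p)$ takes each value at most twice. By \eqref{supply}, we can therefore give distinct keys of length $k(p)$ to periodic orbits of period $p$ as follows. Free keys suffice for the periods with $q_p\le c2^p$. Half the rigid keys of each length suffice for the periods with $q_p\le c2^p/\sqrt p$.

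Let $\Sigma$ be as in (1). If it is a single orbit, apply Theorem C to one short loop. Otherwise let it have period $m$ and entropy $\log\lambda>0$. Along multiples of $m$ we have $q_p(\Sigma)\sim m\lambda^p$, so $\lambda<2$. Choose $M_0$, greater than the least period of some point, such that
\[
q_p(\Sigma)\le c2^p/\sqrt p\qquad(p\ge M_0).
\]

\smallskip
\emph{Step 1: the free vertices.} For each orbit of period $p<M_0$, take a vertex with a loop of length $p$ and its own free key of length $k(p)$. This gives a keyed graph whose matrix $\Delta$ is diagonal. Let $U_0$ be its junction matrix, and put $C=\Delta U_0$. Since $U_0$ is triangular with unit diagonal, the only simple cycles of $C$ are the original loops. So $\Sigma(C)$ has entropy zero, and $q_p(\Sigma(C))\le q_p(\Sigma)$ for all $p$.

All lengths in $C$ are divisible by $m$. Thus $\Sigma(C)$ is a tower of constant height $m$, while $\Sigma$ is such a tower over a mixing shift of finite type. Krieger's theorem embeds the first base in the second, and hence $\Sigma(C)$ in $\Sigma$. By the masking lemma, $\Sigma$ is conjugate to the edge shift of a directed graph $G$ containing the subdivision of $C$.

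For each subdivided arc $e_1\cdots e_\ell$ of $C$, absorb in turn $e_1$, $e_1e_2$, \dots, $e_1\cdots e_{\ell-1}$. None of these is a loop. We obtain a graph that presents $\Sigma$, has the same vertices as $G$, and contains $C$ itself. Call these vertices \emph{ordinary}, and let $V$ be their number.

Choose $M\ge\max\{M_0,2b\}$ so large that $G$ has at most $D^\ell$ paths of length $\ell$ between any two vertices for each $\ell\ge M$, and
\begin{equation}\label{M}
2g(M)+9n\le M/4,\qquad V\le 2^{\lfloor M/2\rfloor-16}/\sqrt M .
\end{equation}
Detach $C$ at depth $2M$, and let the copies be the free vertices, with the keys already chosen. The arcs among them form $\Delta U_0$. All other arcs leaving them have length at least $2M$ and end at ordinary vertices. The arcs entering them from ordinary vertices are given by $C^{2M}=(C^{2M-1}\Delta)U_0$.

\smallskip
\emph{Step 2: removing the other short arcs.} As long as there is an arc of length less than $M$ with ordinary endpoints, choose a shortest one, $e$. If it is not a loop, absorb it. If it is a loop, detach $\{e\}$ at depth $2M$; this creates a vertex, neither ordinary nor free, carrying a copy of the loop. Every arc added between ordinary vertices is longer than $e$, so the process stops. Let $H$ be the final graph. By Lemma~\ref{detach}, $\Sigma(H)$ is conjugate to $\Sigma$, and $H$ has at most $D^\ell$ arcs of length $\ell\ge M$ between any two vertices.

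The short arcs of $H$ are those of $\Delta U_0$ and the detached loops. All other arcs leaving nonordinary vertices have length at least $2M$. The loops at the free vertices already account for all orbits of period less than $M_0$. So the detached loops represent distinct orbits with periods in $[M_0,M)$.

Step 2 does not change the arcs leaving free vertices. In the block of arcs from nonfree to free vertices, it only forms $\Z_+[t]$-linear combinations of rows. So this block keeps the form $QU_0$, with $Q$ over $\Z_+[t]$. Listing the free vertices last, we get
\[
H=\begin{pmatrix}H_{11}&QU_0\\ H_{21}&\Delta U_0\end{pmatrix}=BU,
\qquad
B=\begin{pmatrix}H_{11}&Q\\ H_{21}&\Delta\end{pmatrix},\quad
U=\begin{pmatrix}I&0\\0&U_0\end{pmatrix}.
\]
Since $U\ge I$, no coefficient of $B$ exceeds the corresponding coefficient of $H$.

\smallskip
\emph{Step 3: the rigid keys.} Give each vertex with a detached loop of length $p$ a rigid key of length $k(p)$. Give the ordinary vertices unused rigid keys of length $\lfloor M/2\rfloor$, as \eqref{M} allows. Then (G1) and (G3) hold for $B$. Every long arc satisfies $\ell-k_u\ge\ell/2$ and has multiplicity $\mu\le D^\ell$, so (G2) follows from \eqref{n} and \eqref{M}.

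The racks added since Step 1 have length at least $M_0$, and so cannot occur inside a junction of free keys. Hence the junction matrix of $B$ is exactly $U$. By Theorem C, the tiling system of $B$ is conjugate to $\Sigma(BU)=\Sigma(H)$. This proves (1).

\smallskip
For (2), put $N=\lfloor2^{p-1}/p\rfloor+1$. Arrange $N$ vertices in a cycle, with one arc of length $p+1$ and the others of length $p$. Add a loop of length $p$ at each vertex. The resulting shift $\Sigma$ is mixing, because $p$ and $Np+1$ are coprime. It has $Np$ points of least period $p$, where $2^{p-1}<Np\le2^{p-1}+p$. Every other periodic point has least period $j>Np>2p$. By the Proposition, $\Sigma$ is not conjugate to a tiling system.

The subdivided graph has at most $2Np$ vertices, and a path meets a binary choice at most once in $p$ steps. So for $j>Np$ we have $q_j(\Sigma)\le4j\,2^{j/p}$, which is at most $c2^j$ when $p$ is large.
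\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $n$ by \eqref{n} for the given $D$, and then $b,p_0,c$ as above. There is an integer $M_1\ge2b$, depending only on $D$, such that $M=\lceil3\log V\rceil+M_1$ satisfies \eqref{M} for every $V$. Put $c_D=\min\{c,1/M_1\}$. Start from the graph of $A$, with all vertices ordinary and none free, and carry out Steps 2 and 3. The detached loops represent distinct orbits of period $p<M$, and for these periods $q_p\le c2^p/\sqrt p$. So there are enough rigid keys, and Theorem C applies with $U=I$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) The system $\Sigma_A\times\Z/m$ is conjugate to $\Sigma(A^mt^m)$. Put $\theta=1/(1+\varepsilon)$ and $\delta=(1-\theta)/3$, and choose $n$ with $16n\log D\le\delta\log n!$. Take $M=m$ and $k=\lceil(\theta+\delta)m\rceil$. If $m$ is large in terms of $D$ and $\varepsilon$, then $b\le k\le m$ and
\[
2^{k-15}/\sqrt k\ge2^{\theta m}\ge V,\qquad m-k\ge2g(m)+9n+\delta m .
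\]
Rigid keys of length $k$ therefore make $A^mt^m$ a keyed graph with $U=I$. Apply Theorem C.

(2) Let $A$ be the matrix of a directed cycle on $V$ vertices with a loop at each vertex. If $m<1+\log V$, then $V>2^{m-1}$ and $2m<V$. The shift $\Sigma_A\times\Z/m$ is irreducible of period $m$, and $\sigma^m$ and $\sigma^{2m}$ have the same $mV$ fixed points. Apply the Proposition with $p=m$.
\end{proof}

\begin{cor}
The entropies of mixing tiling systems are exactly the logarithms of Perron numbers. Each is attained by a mixing tiling system of finite type.
\end{cor}

\begin{proof}
The entropy of a mixing sofic shift is the logarithm of a Perron number. Conversely, by Lind's theorem every Perron number $\lambda$ is the spectral radius of a primitive integer matrix $A$ \cite[Section 11.1]{LM}. For $\lambda=1$ use the prototile $\{0\}$. For $\lambda>1$ and large $M$, the matrix $A^M-I$ is positive. Put
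\[
B=(A^M-I)t^M+At^{M+1}.
\]
This graph is irreducible and has closed paths of lengths $M$ and $2M+1$, so $\Sigma(B)$ is mixing. The positive right eigenvector of $A$ is fixed by $B(1/\lambda)$. It therefore extends to a positive eigenvector of the subdivided graph with eigenvalue $\lambda$, and the entropy is $\log\lambda$.

Choose $n$ by \eqref{n}, with $D$ the largest row sum of $A$. For large $M$, \eqref{M} holds, and rigid keys of length $\lfloor M/2\rfloor$ make $B$ a keyed graph with $U=I$. Apply Theorem C.
\end{proof}

\begin{thebibliography}{CGST}

\bibitem[BW]{BW} M. Boyle and J. B. Wagoner, \emph{Positive algebraic K-theory and shifts of finite type}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem[CGST]{CGST} E. M. Coven, W. Geller, S. Silberger, and W. P. Thurston, \emph{The symbolic dynamics of tiling the integers}, Israel J. Math. \textbf{130} (2002), 21--27; arXiv:math/9810024.

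\bibitem[G]{G} S. W. Golomb, \emph{Tiling with sets of polyominoes}, J. Combin. Theory \textbf{9} (1970), 60--71.

\bibitem[GT]{GT} R. Greenfeld and T. Tao, \emph{Undecidable translational tilings with only two tiles, or one nonabelian tile}, Discrete Comput. Geom. \textbf{70} (2023), 1652--1706.

\bibitem[J]{J} U. Jung, \emph{Open maps between shift spaces}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1257--1272; arXiv:0810.4627.

\bibitem[K]{K} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem[LM]{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

\bibitem[Lo]{Lo} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem[MSS]{MSS} T. Meyerovitch, S. Sanadhya, and Y. Solomon, \emph{A note on reduction of tiling problems}, arXiv:2211.07140.

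\bibitem[N1]{N1} M. Nasu, \emph{Constant-to-one and onto global maps of homomorphisms between strongly connected graphs}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 387--413.

\bibitem[N2]{N2} M. Nasu, \emph{Topological conjugacy for sofic systems and extensions of automorphisms of finite subsystems of topological Markov shifts}, Lecture Notes in Math. \textbf{1342}, Springer, 1988, 564--607.

\bibitem[Ne]{Ne} D. J. Newman, \emph{Tesselation of integers}, J. Number Theory \textbf{9} (1977), 107--111.

\end{thebibliography}

\end{document}
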